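\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newenvironment{vf}{\left\{\begin{array}{rcl}}{\end{array}\right.}
\DeclareMathOperator{\cycl}{Cycl}
\DeclareMathOperator{\codim}{codim}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}

\title{The center-focus problem and local cyclicity for generalized Kukles systems of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the center-focus problem for the generalized Kukles systems $\dot x=Q(x)y$, $\dot y=P_0(x)+P_1(x)y+P_2(x)y^2+P_3(x)y^3$, whose coefficients are polynomials of arbitrary degree $n$. Every center, nondegenerate or nilpotent, is Liouvillian integrable or algebraically reversible, so \.Zo\l\k{a}dek's conjecture holds in this class. A singularity with purely imaginary eigenvalues is a center as soon as its first $150n^2+8n$ Lyapunov quantities vanish. The same number bounds its cyclicity, whether it is a focus or a center. As in work of De Maesschalck, Huzak, Janssens and Radunovi\'c, the codimension of a Hopf point is an intrinsic quantity, measured by an entry-exit relation, and can be found without the normal form. In our setting the normal form is transcendental, but the codimension is controlled by two rational functions, uniformly along analytic arcs of systems. We apply the results to cubic systems with a star node and to systems with two homogeneous components.
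\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

A singularity of a planar polynomial vector field with purely imaginary eigenvalues is a center when all its Lyapunov quantities vanish. Three questions go back to Poincar\'e and Bautin. Which mechanisms produce centers? How many Lyapunov quantities have to be computed to detect one? How many limit cycles can be born at the singularity? We study them for the \emph{generalized Kukles systems}
\begin{equation}\label{kukles}
X:\ \begin{vf}
\dot x&=&Q(x)y\\
\dot y&=&P_0(x)+P_1(x)y+P_2(x)y^2+P_3(x)y^3,
\end{vf}
\end{equation}
where $Q,P_0,\dots,P_3$ are real polynomials of degree at most $n\ge1$. The class contains the Li\'enard systems ($Q=1$, $P_2=P_3=0$), the Cherkas systems ($P_3=0$) and the cubic system of Kukles \cite{Kukles}. The centers of that cubic system alone were the subject of work for half a century; see \cite{ChLl,Sad}.
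\smallskip

\.Zo\l\k{a}dek \cite{Zol} proposed that centers should have only two sources, Liouvillian integrability and algebraic reversibility. Building on the criteria of Cherkas \cite{Ch76}, this was proved for Li\'enard systems by Christopher \cite{Chr} and for Cherkas systems by Christopher and Schlomiuk \cite{CS}. The closest earlier work on $P_3\ne0$ is Cherkas's paper \cite{Ch78}, which gives center conditions for such equations. To our knowledge, the classification for $P_3\neq0$ and arbitrary $n$ has not been proved.

Less is known about the two quantitative questions. Hilbert's basis theorem shows that finitely many Lyapunov quantities suffice in each degree, but does not say how many. The recently announced uniform bound on the number of limit cycles \cite{OAI} is not effective either. For Li\'enard systems the problem reduces to double points of a polynomial plane curve, and this gives bounds that are quadratic in the degrees \cite{CL,BZ}. Once $P_2$ or $P_3$ is present the corresponding curve is transcendental, and we know of no explicit bound valid for all $n$. \textit{In this paper we answer the first question for \eqref{kukles}, and we give an explicit quadratic bound for the other two.}
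\smallskip

A related viewpoint appears in the paper \cite{DHJR}. There the codimension of a slow-fast Hopf point is obtained from an entry-exit relation between the two sides of the contact point, through the Minkowski dimension of a sequence. Since the result does not depend on coordinates, the Li\'enard normal form need not be computed. A similar principle holds for \eqref{kukles}. Its normal form is
\[
\hat y\,d\hat y+\alpha(x)\,dx+\hat y^3\beta(x)\,dx=0,
\]
and its codimension is determined by the order at $x=0$ of
\[
\Delta(x)=\int_{\sigma(x)}^{x}\beta,\qquad\text{where}\qquad \int_{\sigma(x)}^{x}\alpha=0 .
\]
The functions $\alpha$, $\beta$ and $\sigma$ are transcendental in general. However, the differentials $\alpha\beta^2\,dx^3$ and $d\log(\alpha/\beta)$ are intrinsic, so they can be computed in the original coordinates, where they are rational. They are classical invariants of Abel equations, due to R.~Liouville and Appell \cite{Appell}. \textit{We show that if $\Delta$ vanishes to high order, then the entry-exit map $\sigma$ is close to an algebraic map, and the degree of that map limits the order.} This remains true for the leading term of $\Delta$ along any analytic arc of systems, which is what is needed to bound the cyclicity of a center.

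With $N(n)=150n^2+8n$, the results are as follows.
\begin{itemize}
\item Every center of \eqref{kukles} is Liouvillian integrable or algebraically reversible (Theorem \ref{thm-centers}).
\item Every weak focus of \eqref{kukles} has codimension at most $N(n)$. At most $N(n)$ limit cycles bifurcate, within the family \eqref{kukles}, from a weak focus or a nondegenerate center (Theorem \ref{thm-main}).
\end{itemize}
We do not claim that $N(n)$ is sharp, and we do not treat systems of degree four or more in $y$.
\smallskip

Some ingredients are borrowed. The reduction to a Li\'enard equation and the symmetry criterion in Section \ref{proof-centers} come from the work of Cherkas \cite{Ch76,Ch78}, and the use of L\"uroth's theorem from \cite{Chr}. Testing cyclicity along arcs is a standard device \cite{Rou,HRT}. The main new step is Theorem \ref{thm-arc}.

Section \ref{sec-mu} introduces the multiplicity that we use along arcs. The results are stated in Section \ref{sec-statement} and proved in Section \ref{sec-proofs}. Section \ref{sec-appl} treats other classes of systems.

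\section{The limit multiplicity and its properties}\label{sec-mu}

Let $\K=\mathbb C((t))$ and $\LL=\mathbb C((x))((t))$. The field $\LL$ contains $\K(x)$ and the ring $\mathbb C\{x,t\}$ of convergent power series. Each nonzero $f\in\LL$ has the form
\[
f=t^{\nu}f_0(x)+t^{\nu+1}f_1(x)+\cdots,\qquad f_0\neq0 .
\]
We write $\nu(f)=\nu$, and we call the order $\mu(f)$ of $f_0$ at $x=0$ the \emph{limit multiplicity} of $f$. If $f\in\mathbb C\{x,t\}$, then by Rouch\'e's theorem $\mu(f)$ is the number of zeros of $f(\cdot,t)$ that tend to $0$ as $t\to0$.

The pair $v=(\nu,\mu)$, ordered lexicographically, is a valuation of $\LL$. We write $f\preceq g$ if $v(f)\ge v(g)$, and $f\prec g$ or $f=o(g)$ if $v(f)>v(g)$. The notation $f\sim g$ means $f-g\prec g$. Put $\theta=x\,d/dx$. The following properties are immediate.
\begin{itemize}
\item[(a)] $\mu(fg)=\mu(f)+\mu(g)$, and $0\le\mu(P)\le\deg P$ for nonzero $P\in\K[x]$.
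\item[(b)] If $f\preceq1$ and $\mu(f)>0$, then $f\prec1$.
\item[(c)] $\theta f=\mu(f)f+o(f)$. In particular $\theta f\preceq f$. Moreover $\theta f=0$ only for $f\in\K$.
\item[(d)] Let $\sigma\in\mathbb C\{x,t\}$ have the form $-x+x^2(\cdots)$. Then $f\mapsto f\circ\sigma$ is a $\K$-automorphism of $\LL$ that preserves $v$ and obeys the chain rule.
\end{itemize}
The valuation $v$ is composed of two complete discrete valuations, so it is henselian \cite[Chapter 4]{EP}. We use this in the following form.
\begin{itemize}
\item[(e)] A polynomial $c_0+c_1Z+\dots+c_kZ^k$ with all $c_i\preceq1$, $0\ne c_0\prec1$ and $c_1\sim1$ has a root $\varepsilon\in\LL$ with $\varepsilon\sim-c_0$.
\end{itemize}
For $f\in\K(x)$ and $\sigma$ as in (d), Taylor's formula gives an identity of formal series in $Z$:
\begin{equation}\label{taylor}
f(\sigma(1+Z))=\sum_{k\ge0}(f_{[k]}\circ\sigma)Z^k,\qquad f_{[k]}=\frac{\theta(\theta-1)\cdots(\theta-k+1)f}{k!}.
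\end{equation}
By (c), $f_{[k]}\preceq\theta f\preceq f$ for $k\ge1$. The sum is finite when $f$ is a polynomial. Applying it to the numerator and denominator of a nonzero $f\in\K(x)$, we get
\begin{equation}\label{firstorder}
\frac{f(\sigma(1+\varepsilon))}{f(\sigma)}=1+\mu(f)\varepsilon+o(\varepsilon)\qquad\text{for }0\ne\varepsilon\prec1 .
\end{equation}
Finally, an algebraic function cannot have a large limit multiplicity.

\begin{lemma}\label{lem-liouville}
Let $\F$ be a field with $\K(x)\subset\F\subset\LL$, and let $f\in\F$ satisfy $\mu(f)>0$. Then $f$ is transcendental over $\K$ and $\mu(f)\le[\F:\K(f)]$.
\end{lemma}
\begin{proof}
In a sum $\sum a_if^i$ with $a_i\in\K$ not all zero, the nonzero terms have distinct valuations. So the sum is nonzero and its limit multiplicity is divisible by $\mu(f)$. Consequently, in a sum $\sum_{0\le j<\mu(f)}g_jx^j$ with $g_j\in\K[f]$, the nonzero terms have distinct valuations as well. Hence $1,x,\dots,x^{\mu(f)-1}$ are linearly independent over $\K(f)$.
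\end{proof}

\section{Definitions and statement of results}\label{sec-statement}

A singularity of \eqref{kukles} at which $Q$ vanishes lies on an invariant line, so it is neither a center nor a focus. After a translation in $x$, and a time reversal if necessary, we may therefore assume that the singularity is the origin and that
\[
Q(0)>0,\qquad P_0(0)=0,\qquad P_0\not\equiv0 .
\]
We call the origin a \emph{Hopf point} if moreover $P_1(0)=0$ and $P_0'(0)<0$, that is, if the eigenvalues are purely imaginary and nonzero.

\subsection{Calculating the codimension in a normal form}\label{sec-nf}

In the variable $z=1/y$ the orbits of \eqref{kukles} solve the Abel equation
\begin{equation}\label{abel}
z'=-\frac{P_0z^3+P_1z^2+P_2z+P_3}{Q}.
\end{equation}
The translation $w=z+P_1/(3P_0)$ removes the quadratic term:
\begin{equation}\label{reduced}
w'=Aw^3+pw+q,\qquad A=-\frac{P_0}{Q},\quad p=\frac{P_1^2-3P_0P_2}{3P_0Q},\quad q=\frac{S}{27P_0^2Q},
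\end{equation}
where
\[
S=9Q(P_0P_1'-P_0'P_1)-27P_0^2P_3+9P_0P_1P_2-2P_1^3,\qquad \deg S\le3n .
\]
At a Hopf point $P_1/P_0$ is analytic at $x=0$, hence so are $p$ and $q$. Put
\[
E=\exp\int_0^xp,\qquad \alpha=AE^2,\qquad \beta=\frac qE,\qquad \hat y=\frac Ew=\frac{Ey}{1+yP_1/(3P_0)} .
\]
Then $(x,\hat y)$ are analytic coordinates near the origin, and \eqref{reduced} becomes
\begin{equation}\label{nf}
\hat y\,d\hat y+\alpha\,dx+\hat y^3\beta\,dx=0,\qquad \alpha(0)=0,\quad\alpha'(0)>0 .
\end{equation}
The \emph{entry-exit map} is the analytic involution $\sigma(x)=-x+\cdots$ defined by $\int_{\sigma(x)}^x\alpha=0$. We set
\[
\Delta(x)=\int_{\sigma(x)}^x\beta .
\]

Let $x\mapsto x+\delta(x)$ be the return map on the $x$-axis. It is analytic at $0$. If $\delta\not\equiv0$, then $\delta(x)=cx^{2K+1}+\cdots$ with $c\neq0$, where $K\ge1$ is the index of the first nonzero Lyapunov quantity. An orbit $\mathcal S$ of the return map, or of its inverse, that tends to $0$ has Minkowski dimension $\dim_B\mathcal S=2K/(2K+1)$ \cite[Theorem 1]{EZZ}. By analogy with \cite{DHJR}, we use the following terminology.

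\begin{definition}
The \emph{(fractal) codimension} of a Hopf point that is a focus is
\[
\codim(X)=\frac{\dim_B\mathcal S}{2(1-\dim_B\mathcal S)}=K .
\]
The \emph{cyclicity} $\cycl(X)$ of a Hopf point is the largest number of limit cycles that can tend to the origin along a sequence of systems \eqref{kukles}, with coefficients of degree at most $n$, converging to $X$.
\end{definition}

An \emph{arc of Hopf points} is a family $X_t$ of systems \eqref{kukles} whose coefficients are real analytic in $t$ near $t=0$, such that the origin is a Hopf point for every $t$. Constant arcs are allowed. Along an arc, $\alpha$, $\beta$, $\sigma$, $\Delta$ and $\delta$ belong to $\mathbb C\{x,t\}$.

\begin{proposition}\label{prop-nf}
Along an arc of Hopf points, $\delta\equiv0$ if and only if $\Delta\equiv0$. If they are nonzero, then $\mu(\delta)=\mu(\Delta)+2$.
\end{proposition}

\subsection{Intrinsic nature of the codimension}\label{sec-intrinsic}

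\subsubsection{Invariants of the Abel equation}

Any Abel equation $z'=f_3z^3+f_2z^2+f_1z+f_0$, with meromorphic coefficients and $f_3\not\equiv0$, takes the form $w'=Aw^3+pw+q$ in the variable $w=z+f_2/(3f_3)$. When $q\not\equiv0$ we define
\[
\eta=\frac{A'}{A}-\frac{q'}{q}+3p,\qquad \omega=Aq^2,\qquad I=\frac{\eta^3}{\omega},\qquad Y=\frac{\eta w}{q},
\]
and, when also $\eta\not\equiv0$, we put $J=I'/(I\eta)$.

\begin{lemma}\label{lem-inv}
The differentials $\eta\,dx$ and $\omega\,dx^3$ and the functions $I,J,Y$ are unchanged by changes of the variable $x$ and by changes $z=\lambda(x)\tilde z+\gamma(x)$. If $\eta\not\equiv0$, the equation is equivalent to
\begin{equation}\label{canonical}
Y'=\eta\Big(\frac{Y^3}{I}+\frac Y3+1\Big)+\frac{I'}{3I}\,Y .
\end{equation}
\end{lemma}

For equation \eqref{reduced} all these objects are rational. With
\[
R=3P_0'QS-P_0QS'+(P_1^2-3P_0P_2)S,\qquad\deg R\le5n,
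\]
direct substitution gives
\begin{equation}\label{formulas}
\eta=\frac{R}{P_0QS},\qquad I=-\frac{729R^3}{S^5},\qquad J=\frac{(3R'S-5RS')P_0Q}{R^2}.
\end{equation}
In particular $\deg I\le15n$ and $\deg J\le10n$. At a Hopf point the same objects are expressed through the normal form by
\begin{equation}\label{bridge}
\omega=\alpha\beta^2,\qquad \eta=\frac{\rho'}{\rho},\qquad\text{where }\rho=\frac\alpha\beta=-\frac{27P_0^3E^3}{S}.
\end{equation}

\subsubsection{Statement of results}

\begin{definition}\label{def-rev}
A polynomial vector field is \emph{algebraically reversible} at a singularity if there are a dominant rational map $\Phi$ of the plane and an analytic involution $\Sigma$ near the singularity with the following properties. The fixed points of $\Sigma$ form a curve through the singularity, $\Phi\circ\Sigma=\Phi$, and the foliation by orbits is the pull-back under $\Phi$ of a polynomial foliation.
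\end{definition}

Such a $\Sigma$ is algebraic and maps orbits to orbits. We do not require $\Phi$ to be a simple fold along the fixed curve.

\begin{theorem}\label{thm-centers}
Suppose that the origin is a center of \eqref{kukles}, nondegenerate or nilpotent. Then exactly one of the following cases occurs.
\begin{enumerate}
\item $S\equiv0$, or $R^3/S^5$ is constant. The system has a Liouvillian first integral.
\item $S\not\equiv0$ and $R^3/S^5$ is not constant. The system is algebraically reversible at the origin, with $\Phi=(u(x),Y(x,y))$, where $u$ generates the field $\mathbb R(I,J)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-arc}
Along an arc of Hopf points, either $\Delta\equiv0$ or
\[
\mu(\Delta)\le300n^2+16n-1 .
\]
\end{theorem}

\begin{theorem}\label{thm-main}
Let the origin be a Hopf point of \eqref{kukles}, and let $N(n)=150n^2+8n$.
\begin{enumerate}
\item If the origin is a focus, then $\codim(X)\le N(n)$. Equivalently, the origin is a center if and only if its first $N(n)$ Lyapunov quantities vanish.
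\item Whether the origin is a focus or a center, $\cycl(X)\le N(n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The Li\'enard system with $Q=1$, $P_0=-x$ and $P_1=x^{2K}$ has codimension $K$. So the largest codimension in degree $n$ lies between $\lfloor n/2\rfloor$ and $N(n)$. We do not determine its exact order of growth.
\end{remark}

\section{Proof of the main results}\label{sec-proofs}

\subsection{Proof of Proposition \ref{prop-nf}}

Define $s=s(x,t)$ by $\int_0^x\alpha=s^2/2$ and $\partial_xs(0,t)>0$. Then $s$ is $x$ times a unit of $\mathbb C\{x,t\}$, and $\sigma$ becomes $s\mapsto-s$. Limit multiplicities in $x$ and in $s$ agree. Conjugating or inverting the return map multiplies its displacement by a unit. We may therefore compute $\mu(\delta)$ in the coordinates $(s,\hat y)$, with either orientation of time.

Write $\beta\,dx=b(s,t)\,ds$ and $b=b_o+b_e$, with $b_o$ odd and $b_e$ even in $s$. Then $\Delta=2\int_0^sb_e$. If $b_e\equiv0$, equation \eqref{nf} is invariant under $s\mapsto-s$, and $\delta\equiv0$.

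Suppose now that $b_e\not\equiv0$. Write $b_e=t^\nu\tilde b$ with $\tilde b(s,0)=cs^{2k}+\cdots$ and $c\ne0$, so that $\mu(\Delta)=2k+1$. Replace $b$ by $b_\epsilon=b_o+\epsilon\tilde b$, where $\epsilon\in[-2,2]$ is an independent parameter. In the polar coordinates $s=r\cos\phi$, $\hat y=r\sin\phi$, equation \eqref{nf} reads
\[
\frac{dr}{d\phi}=\frac{r^3\sin^4\phi\; b_\epsilon(r\cos\phi,t)}{1+r^2\sin^3\phi\cos\phi\; b_\epsilon(r\cos\phi,t)} .
\]
Its displacement is analytic in $(r,t,\epsilon)$ for small $r$ and $t$, and it vanishes for $\epsilon=0$. So it equals $\epsilon D(r,t,\epsilon)$ with $D$ analytic.

For $t=0$ the right-hand side is of order $r^3$ or higher, and it differs from its value at $\epsilon=0$ by $\epsilon\big(cr^{2k+3}\sin^4\phi\cos^{2k}\phi+O(r^{2k+4})\big)$. Hence, for every $\epsilon$,
\[
D(r,0,\epsilon)=c\,r^{2k+3}\int_0^{2\pi}\sin^4\phi\cos^{2k}\phi\,d\phi+O(r^{2k+4}).
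\]
The displacement along the arc is $t^\nu D(r,t,t^\nu)$. It is nonzero and has limit multiplicity $2k+3=\mu(\Delta)+2$. \qed

\subsection{Proof of Lemma \ref{lem-inv}}

Under $z=\lambda\tilde z+\gamma$ the new cubic and quadratic coefficients are $\lambda^2f_3$ and $\lambda(f_2+3f_3\gamma)$. Hence $\tilde w=w/\lambda$, and
\[
\tilde A=\lambda^2A,\qquad\tilde p=p-\lambda'/\lambda,\qquad\tilde q=q/\lambda .
\]
So $\eta$, $\omega$ and $w/q$ do not change. Under $x=\varphi(\tilde x)$ each of $A,p,q$ is composed with $\varphi$ and multiplied by $\varphi'$. Then $\eta$ and $\omega$ are composed with $\varphi$ and multiplied by $\varphi'$ and $(\varphi')^3$, respectively. The invariance of $I$, $J$ and $Y$ follows.

For the second statement, note that $w'/w=\eta Y^2/I+p+\eta/Y$, and that
\[
\frac{I'}I+\eta=3\Big(\frac{\eta'}{\eta}-\frac{q'}q+p\Big).
\]
Inserting these into $Y'/Y=\eta'/\eta-q'/q+w'/w$ gives \eqref{canonical}. \qed

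\subsection{Proof of Theorem \ref{thm-centers}}\label{proof-centers}

\textit{The integrable cases.} Let $E$ be any nonzero, possibly multivalued, solution of $E'=pE$. The function $V=w/E$ satisfies $V'=\alpha V^3+\beta$, with $\alpha=AE^2$ and $\beta=q/E$.
\begin{itemize}
\item If $S\equiv0$, then $\beta=0$, and $V^{-2}+2\int\alpha$ is a first integral.
\item If $S\not\equiv0$ and $R\equiv0$, then $\rho=\alpha/\beta$ is constant, and $\int dV/(V^3+\rho^{-1})-\int\alpha$ is a first integral.
\item If $I$ is a nonzero constant, then $\int dY/(Y^3/I+Y/3+1)-\int\eta$ is a first integral by \eqref{canonical}.
\end{itemize}
All three functions are Liouvillian. From now on $S\not\equiv0$ and $I$ is not constant.
\smallskip

\textit{A local reflection.} Equation \eqref{abel} is regular at $x=0$. Write it as $z'=\mathcal F(x,z)$, and let $z_0$ be its solution with $z_0(0)=0$. Let $E_0'=\mathcal F_z(x,z_0)E_0$ with $E_0(0)=1$. Define $\check y$ by $z=z_0+E_0/\check y$. Then $\check y=E_0y/(1-z_0y)$, so $(x,\check y)$ are analytic coordinates near the origin. In them the foliation is of Li\'enard type:
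\begin{equation}\label{lienard}
\check y\,d\check y+dG+\check y\,dF=0,\qquad G'=-\frac{P_0E_0^2}{Q},\quad F'=-\frac{(P_1+3P_0z_0)E_0}{Q},
\end{equation}
with $F(0)=G(0)=0$. A center has index $1$, so $xG'(x)>0$ for small $x\neq0$. Thus $G$ has even order at $0$, and there is an analytic involution $\varsigma(x)=-x+\cdots$ with $G\circ\varsigma=G$.

We claim that $F\circ\varsigma=F$. This is Cherkas's criterion, and we recall the argument. Put $h=\check y+F(x)$. On each half-plane $\pm x>0$ use $\xi=G(x)$ as a coordinate, and write $F=F_\pm(\xi)$. A small closed orbit meets $x=0$ at two levels $h_0<0<h_1$. Its halves are graphs $\xi_\pm(h)$ over $[h_0,h_1]$ which vanish at the ends and solve
\[
d\xi/dh=F_\pm(\xi)-h .
\]
If the claim fails, then by analyticity $F_+-F_-$ has a constant sign for small $\xi>0$, say positive. Near each end we may take $\xi$ as the independent variable. The equations $dh/d\xi=1/(F_\pm(\xi)-h)$ are Lipschitz in $h$ there. Comparing them gives $\xi_+>\xi_-$ just above $h_0$, and $\xi_+<\xi_-$ just below $h_1$. At the first interior point where the graphs meet we then have $\xi_+'\le\xi_-'$. This contradicts $F_+>F_-$, and the claim is proved.

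It follows that $\Sigma(x,\check y)=(\varsigma(x),\check y)$ preserves \eqref{lienard}. It is an analytic involution whose fixed curve is $x=0$.
\smallskip

\textit{The rational map.} In the variables $(x,z)$ the map $\Sigma$ is affine in $z$, and it maps \eqref{abel} to itself. By Lemma \ref{lem-inv} it preserves $I$, $J$ and $Y$. By L\"uroth's theorem, $\mathbb R(I,J)=\mathbb R(u)$ for some $u\in\mathbb R(x)$. Then $u\circ\varsigma=u$, so $\Phi=(u,Y)$ satisfies $\Phi\circ\Sigma=\Phi$. The map $\Phi$ is dominant, because $u$ is not constant and $Y$ is a M\"obius function of $y$.

Write $I=\hat I(u)$ and $J=\hat J(u)$. Since $\eta=I'/(IJ)$, equation \eqref{canonical} is the pull-back under $\Phi$ of the rational equation
\[
\frac{dY}{du}=\frac{\hat I'}{\hat I}\left(\frac{Y^3/\hat I+Y/3+1}{\hat J}+\frac Y3\right).
\]
Thus the system is algebraically reversible. \qed

\subsection{Proof of Theorem \ref{thm-arc}}

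Assume that $\Delta\not\equiv0$. Then $\beta\ne0$ and $S\neq0$. We work in $\LL$ and use the properties (a)--(e) of Section \ref{sec-mu}. Along the arc we have $\mu(P_0)=1$ and $\mu(Q)=\mu(E)=0$.

For the coefficient $f$ of a differential $f\,dx^k$ we write $\sigma^*f=(f\circ\sigma)(\sigma')^k$. It has the same valuation as $f$. By the definition of $\sigma$ we have $\sigma^*\alpha=\alpha$. Define $\psi$ by
\[
\sigma^*\beta=(1+\psi)\beta,\qquad M=\mu(\psi).
\]
Since $\Delta'=-\psi\beta$ and $\Delta(0,t)=0$, we have $\psi\neq0$ and
\[
\mu(\Delta)=1+M+\mu(\beta)=1+M+\mu(S)-2\le M+3n-1 .
\]
So it suffices to prove that
\begin{equation}\label{goal}
M\le300n^2+13n .
\end{equation}
We may assume that $M>20n$.
\smallskip

\textit{Step 1. The effect of $\sigma$ on $I$.} Since $1+\psi$ has valuation zero, $\psi\preceq1$, and therefore $\psi\prec1$ by (b). From \eqref{bridge} we get
\[
\sigma^*\omega=(1+\psi)^2\omega,\qquad\rho\circ\sigma=\frac{\rho}{1+\psi}.
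\]
In particular $\rho\notin\K$, so $\eta\ne0$. Put
\[
\kappa=x\eta=\frac{\theta\rho}{\rho},\qquad c=\mu(\rho)=3-\mu(S),\qquad m=\mu(I).
\]
By (c), (a) and \eqref{formulas},
\begin{equation}\label{sizes}
\kappa=c+o(1),\qquad |c|\le3n,\qquad \mu(\kappa)\le5n,\qquad |m|\le15n .
\end{equation}
Taking the logarithmic derivative of $\rho\circ\sigma$ gives
\begin{equation}\label{psi1}
\sigma^*\eta=(1-\psi_1)\eta,\qquad \psi_1=\frac{\theta\psi}{(1+\psi)\kappa}\sim\frac{M\psi}{\kappa}.
\end{equation}
Again $1-\psi_1$ has valuation zero, and $\mu(\psi_1)=M-\mu(\kappa)>0$. So $\psi_1\prec1$. Also $\psi\preceq\psi_1$, because $\kappa\preceq1$. Hence
\[
\frac{I\circ\sigma}{I}=\frac{(1-\psi_1)^3}{(1+\psi)^2}=1-3\psi_1-2\psi+o(\psi_1).
\]
Put $L=3M+2c$. By \eqref{sizes} we have $L\ge2.7M>0$. The two leading terms therefore do not cancel, and
\begin{equation}\label{defect}
W:=I\circ\sigma-I\sim-\frac{L\,I\psi}{\kappa}.
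\end{equation}
In particular $I\notin\K$. Put
\[
\ell=\frac{\theta I}{I}=\frac{x(3R'S-5RS')}{RS},\qquad\text{so that}\qquad \ell=m+o(1),\quad\mu(\ell)\le8n .
\]

\textit{Step 2. The defect is small compared with $\theta I$.} By \eqref{defect} and \eqref{sizes}, $\mu(W)=m+M-\mu(\kappa)>0$. By (c), $W$ and $\theta W$ then have the same valuation. Moreover
\begin{equation}\label{thetaW}
\theta W=\big((\theta I)\circ\sigma\big)\frac{\theta\sigma}{\sigma}-\theta I,\qquad\frac{\theta\sigma}{\sigma}\sim1 .
\end{equation}
So $\theta W\preceq\theta I$, that is, $W/\theta I\preceq1$. The limit multiplicity of this quotient is $M-\mu(\kappa)-\mu(\ell)\ge M-13n>0$. By (b) we get $W\prec\theta I$, and hence $\theta W\prec\theta I$. Now \eqref{thetaW} shows that $(\theta I)\circ\sigma\sim\theta I$. Therefore
\begin{equation}\label{c0}
c_0:=\frac{W}{(\theta I)\circ\sigma}\sim-\frac{L\psi}{\kappa\ell},\qquad c_0\prec1 .
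\end{equation}

\textit{Step 3. An algebraic map close to $\sigma$.} Let $B=S^5$, so that $BI\in\K[x]$. Consider
\[
\Psi(Z)=\frac{B(\sigma(1+Z))}{B(\sigma)}\cdot\frac{I(\sigma(1+Z))-I(x)}{(\theta I)\circ\sigma}.
\]
This is a polynomial in $Z$. By \eqref{taylor}, both factors are power series in $Z$ with coefficients $\preceq1$. The first has constant term $1$, and the second begins with $c_0+Z$. So (e) applies, and $\Psi$ has a root
\begin{equation}\label{eps}
\varepsilon\sim\frac{L\psi}{\kappa\ell},\qquad\varepsilon\prec1,\qquad\mu(\varepsilon)=M-\mu(\kappa)-\mu(\ell)\ge M-13n .
\end{equation}
Put $\tau=\sigma(1+\varepsilon)$. Then $B(\tau)\neq0$ by \eqref{firstorder}, and hence
\begin{equation}\label{Itau}
I(\tau)=I(x).
\end{equation}

\textit{Step 4. The map $\tau$ does not preserve $J$.} We have $J=\ell/\kappa$. Differentiating \eqref{Itau} gives $\ell(\tau)\,\theta\tau/\tau=\ell$. Therefore
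\[
\frac{J(x)}{J(\tau)}=\frac{\kappa(\tau)}{\kappa}\,\frac{\theta\tau}{\tau}
=\left(\frac{\kappa(\sigma)}{\kappa}\,\frac{\theta\sigma}{\sigma}\right)\cdot\frac{\kappa(\tau)}{\kappa(\sigma)}\cdot\frac{\theta\tau/\tau}{\theta\sigma/\sigma}.
\]
We expand the three factors on the right. The first is $\sigma^*\eta/\eta=1-\psi_1$. By \eqref{psi1}, \eqref{eps} and $\ell=m+o(1)$,
\[
\psi_1\sim\frac{M\ell}{L}\,\varepsilon,\qquad\text{so}\qquad 1-\psi_1=1-\frac{Mm}{L}\,\varepsilon+o(\varepsilon).
\]
The second is $1+\mu(\kappa)\varepsilon+o(\varepsilon)$ by \eqref{firstorder}. Since $\theta\tau/\tau=\theta\sigma/\sigma+\theta\varepsilon/(1+\varepsilon)$, the third is $1+\mu(\varepsilon)\varepsilon+o(\varepsilon)$ by (c). Using $\mu(\kappa)+\mu(\varepsilon)=M-\mu(\ell)$, we obtain
\[
f:=\frac{J(x)}{J(\tau)}-1=\Gamma\varepsilon+o(\varepsilon),\qquad\Gamma=M-\mu(\ell)-\frac{Mm}{L}.
\]
Here $\Gamma>20n-8n-15n/2.7>0$. Hence $f\neq0$ and
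\begin{equation}\label{muf}
\mu(f)=\mu(\varepsilon)\ge M-13n>0 .
\end{equation}

\textit{Step 5. Counting degrees.} Let $\F=\K(x,\tau)\subset\LL$. By \eqref{Itau}, both $[\F:\K(x)]$ and $[\F:\K(\tau)]$ are at most $\deg I\le15n$. So $\F$ is a function field in one variable over $\K$.

For $g\in\F$ transcendental over $\K$, the number $[\F:\K(g)]$ equals the degree of the pole divisor of $g$ \cite[Theorem 1.4.11]{Sti}. Since $f\neq0$, the function $J$ is not constant. The pole divisors of $J(x)$ and of $1/J(\tau)$ thus have degree at most $15n\cdot10n$ each. It follows that $[\F:\K(f)]\le300n^2$. By Lemma \ref{lem-liouville} and \eqref{muf},
\[
M-13n\le\mu(f)\le300n^2 .
\]
This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm-main}}

Proposition \ref{prop-nf} and Theorem \ref{thm-arc} show that, along any arc of Hopf points,
\begin{equation}\label{deltabound}
\delta\equiv0\qquad\text{or}\qquad\mu(\delta)\le2N(n)+1 .
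\end{equation}

\textit{Proof of Theorem \ref{thm-main}.1.} Apply \eqref{deltabound} to the constant arc, for which $\mu(\delta)=2\codim(X)+1$.
\smallskip

\textit{Proof of Theorem \ref{thm-main}.2.} A system close to $X$ has a unique singularity near the origin, and it lies on $y=0$. Translations in $x$ preserve the degrees, so it suffices to consider systems with $P_0(0)=0$. Let $\lambda$ be the vector of their coefficients, and let $\lambda_0$ correspond to $X$. The displacement $\delta(x,\lambda)$ is analytic near $(0,\lambda_0)$. It vanishes at $x=0$, and each small limit cycle gives one positive and one negative zero.

Suppose that $\cycl(X)\ge k\ge1$. Then $(\lambda_0,0,\dots,0)$ lies in the closure of the semianalytic set of points $(\lambda,x_1,\dots,x_{2k},x_*)$ such that the $x_i$ are distinct nonzero zeros of $\delta(\cdot,\lambda)$ and $\delta(x_*,\lambda)\ne0$. The curve selection lemma gives an analytic arc $\lambda(t)$, with $\lambda(0)=\lambda_0$, along which $\delta\not\equiv0$ and at least $2k+1$ zeros tend to $0$. Thus
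\begin{equation}\label{many}
\mu\big(\delta(x,\lambda(t))\big)\ge2k+1\ge3 .
\end{equation}

It remains to deal with the trace $T=P_1(0)$, which need not vanish along this arc. Let $\lambda^0$ be obtained from $\lambda$ by replacing $T$ with $0$. Then $\lambda^0(t)$ is an arc of Hopf points. The derivative $\partial_x\delta(0,\lambda)$ is $T$ times a unit, so
\[
\delta(x,\lambda)=\delta(x,\lambda^0)+T\,x\,e(x,\lambda),\qquad e(0,\lambda_0)\ne0,
\]
with $e$ analytic, and $\delta(x,\lambda^0)$ is divisible by $x^2$.

Use the convention $\nu(0)=\infty$. If $T(t)\not\equiv0$ and $\nu(T(t))\le\nu\big(\delta(x,\lambda^0(t))\big)$, then $\delta(x,\lambda(t))$ has limit multiplicity $1$. This contradicts \eqref{many}. Otherwise $\delta(x,\lambda(t))$ and $\delta(x,\lambda^0(t))$ have the same leading coefficient in $t$. Then \eqref{deltabound} and \eqref{many} give $k\le N(n)$. \qed

\section{Applications}\label{sec-appl}

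Liouvillian integrability and algebraic reversibility are preserved by pull-back under a rational map that is a local diffeomorphism at the singularity. So our results extend to several classes that are not written in the form \eqref{kukles}.

\subsection{Systems whose first component is linear in one variable}\label{sec-linear}

Consider
\begin{equation}\label{general}
\begin{vf}
\dot x&=&a_0(x)+a_1(x)y\\
\dot y&=&b_0(x)+b_1(x)y+b_2(x)y^2+b_3(x)y^3,
\end{vf}
\end{equation}
with coefficients of degree at most $n$. Polynomial predator-prey models of Gause type have this form. At a singularity with nonreal eigenvalues we have $a_1\ne0$, since otherwise the linear part would be triangular. Put $\tilde y=a_0+a_1y$ and multiply the vector field by $a_1^2$. We obtain $\dot x=a_1^2\tilde y$ and
\[
\dot{\tilde y}=a_1^2a_0'\tilde y+a_1a_1'(\tilde y-a_0)\tilde y+\sum_{j=0}^3b_ja_1^{3-j}(\tilde y-a_0)^j .
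\]
This is a system \eqref{kukles} with coefficients of degree at most $4n$, depending polynomially on those of \eqref{general}. Hence every nondegenerate center of \eqref{general} is Liouvillian integrable or algebraically reversible. Every weak focus has codimension at most $N(4n)=2400n^2+32n$. The same number bounds the cyclicity of weak foci and nondegenerate centers within the family \eqref{general}.

\subsection{Cubic systems with a star node}

Suppose that a cubic system has a singularity whose linear part is a multiple of the identity. Placing it at the origin, we can write
\[
\dot x=cx+F_2+F_3,\qquad\dot y=cy+G_2+G_3,
\]
with $F_j,G_j$ homogeneous of degree $j$. After a rotation, any other given singularity has $x\ne0$. Put $\zeta=y/x$, $f_j=F_j(1,\zeta)$ and $g_j=G_j(1,\zeta)$. After division by $x$ the system becomes
\[
\dot\zeta=(g_2-\zeta f_2)+(g_3-\zeta f_3)x,\qquad\dot x=c+f_2x+f_3x^2 .
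\]
This has the form \eqref{general} in the variables $(\zeta,x)$. So every nondegenerate center of a cubic system with a star node is Liouvillian integrable or algebraically reversible.

\subsection{Systems with two homogeneous components}

Let $\dot x=F_k+F_l$, $\dot y=G_k+G_l$, with homogeneous components of degrees $k<l$. Near a point with $x\neq0$ use the coordinates $\zeta=y/x$ and $r=x^{l-k}$. With $f_j,g_j$ as above, division by $x^{k-1}$ gives
\[
\dot\zeta=(g_k-\zeta f_k)+(g_l-\zeta f_l)r,\qquad\dot r=(l-k)\,r\,(f_k+f_lr).
\]
This is again of the form \eqref{general}, with $n=l+1$. The conclusions of Section \ref{sec-linear} therefore hold at every weak focus and every nondegenerate center other than the origin. They do not apply to the origin itself, where this change of coordinates is singular.

\end{document}
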